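\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title{\bf A short proof of Li and Ning's spectral theorems on Hamilton paths in bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{130mm}
\small\noindent{\bf Abstract:} In 2016, Li and Ning determined the largest spectral radius and signless Laplacian spectral radius of a non-traceable balanced bipartite graph with $2n$ vertices and minimum degree at least $k$, provided that $n\geq(k+2)^2$. We give a short self-contained proof, valid in the optimal range $n\geq 2k+1$. It replaces their stability theorem by a degree condition, obtained by adding one suitable edge and applying Ore's argument. We also derive their theorems on nearly balanced graphs and on quasi-complements, correcting one case of the latter.
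\end{minipage}
\end{center}

\section{Introduction}

The purpose of this paper is to give simple proofs of the main theorems of Li and Ning \cite{LN17}. A bipartite graph with sides $X$ and $Y$ is \emph{balanced} if $|X|=|Y|$, and \emph{nearly balanced} if $|X|=|Y|+1$. Graphs with a Hamilton cycle are \emph{Hamiltonian}, and graphs with a Hamilton path are \emph{traceable}.

Soon after the work of Ore \cite{O}, P\'osa \cite{P} and Erd\H{o}s \cite{E} on Hamilton cycles, Moon and Moser found bipartite versions of their conditions. The following one corresponds to Erd\H{o}s' theorem.

\begin{theorem}[Moon and Moser \cite{MM}]
For $1\leq k\leq n/2$, every balanced bipartite graph with $2n$ vertices, minimum degree at least $k$ and more than $n(n-k)+k^2$ edges is Hamiltonian.
\end{theorem}

In statements of this kind the number of edges can often be replaced by the spectral radius $\rho$ or by the signless Laplacian spectral radius $q$. See Fiedler and Nikiforov \cite{FN} for general graphs, and Liu, Shiu and Xue \cite{LSX} and Li and Ning \cite{LN16} for bipartite graphs. The \emph{quasi-complement} $\widehat G$ of a bipartite graph $G$ has the same sides as $G$, and its edges are the pairs from opposite sides that are not edges of $G$.

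\begin{problem}[Li and Ning \cite{LN17}]\label{Prob}
Find the largest values of $\rho(G)$ and $q(G)$, and the smallest values of $\rho(\widehat G)$ and $q(\widehat G)$, over the non-traceable balanced (respectively, nearly balanced) bipartite graphs $G$ of order $2n$ (respectively, $2n-1$) with $\delta(G)\geq k$.
\end{problem}

Li and Ning treated this problem in eight theorems. The four on maxima require $n$ to be quadratic in $k$, and they asked whether a linear bound suffices. For balanced graphs, their proof first turns the spectral hypothesis into an edge count. It then uses a stability theorem, which rests on the Bondy--Chv\'atal closure \cite{BoC}, on a theorem from \cite{LN16} about large complete bipartite subgraphs, and on a case analysis. Liu, Wu and Lai \cite{LWL} later lowered the thresholds, again using the closure and with $n$ quadratic in $k$.

The closest work to ours is that of Hu \cite{Hu}, who adapted a method of Liu, Ning and Wang \cite{LNW}. One finds a set of vertices of small degree, compresses their neighborhoods by a sequence of Kelmans operations, and compares the resulting graphs through quotient matrices. Hu thus reached the linear range for Hamilton cycles in balanced graphs and for Hamilton paths in nearly balanced graphs. These results do not cover Hamilton paths in balanced graphs. There one needs $s+1$ vertices of degree at most $s$ on one side, whereas the classical degree condition gives only $s$.

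We follow the same outline, with two changes. The main one is Lemma \ref{LeDegree}, which supplies the missing vertex by a short argument. The other is that one application of the Rayleigh principle replaces the sequence of Kelmans operations and also settles the case of equality. No edge bound or stability theorem is needed, and no theorem on Hamiltonicity is assumed.

Section 2 states the theorems. Sections 3 and 4 contain the spectral and the structural lemmas, Section 5 combines them, and Section 6 has two remarks. The principal results, Theorems \ref{T1} and \ref{T2}, use only Lemmas \ref{LeMove}, \ref{LeMono}, \ref{LeOre} and \ref{LeDegree}. The other three lemmas are for quasi-complements.

\section{Main theorems}

\subsection{Notation}

We omit the trivial case $n=1$ and assume $n\geq2$ throughout. Equality with a named graph means isomorphism.

Let $\varepsilon\in\{0,1\}$ and $1-\varepsilon\leq s\leq n-1$. Take disjoint sets with
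\[
|Y_1|=s+\varepsilon,\qquad |X_1|=s,\qquad |Y_2|=n-s-1,\qquad |X_2|=n-s,
\]
and put $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$. Let $F_s$ be the graph with all edges between $X$ and $Y$ except those between $X_2$ and $Y_1$. In the notation of \cite{LN17}, $F_s$ is the balanced graph $Q_n^s$ if $\varepsilon=1$, and the nearly balanced graph $S_n^s$ if $\varepsilon=0$. Exchanging the sides shows that $Q_n^s=Q_n^{n-s-1}$. Further, put
\[
R_n^s=K_{s,s}\cup K_{n-s,n-s},\qquad T_n^0=S_n^{n-1}=K_{n-1,n-1}\cup K_1 .
\]
None of these graphs is traceable: $R_n^s$ is disconnected, and in $F_s$ the set $Y_1$ has only $s$ neighbors, while a Hamilton path would give it at least $s+1$.

For $1\leq s\leq n-1$, let $\mathcal S_n^s$ consist of the bipartite graphs $G$ with $|X|=n$ and $|Y|=n-1$ such that $\widehat G$ has a component $K_{s,n-s}$ with $s$ vertices in $Y$. (The class $\mathcal T_n^k$ of \cite{LN17} is $\mathcal S_n^{n-k-1}$.) Let $L^+$ consist of an edge $uw$ and three internally disjoint paths of length three from $u$ to $w$, and let $L=L^+-u$. Thus $L$ is $K_{1,3}$ with each edge subdivided once.

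\subsection{Main results}

The theorems are numbered as in \cite{LN17}. In the first four, $G$ is a balanced bipartite graph on $2n$ vertices with $\delta(G)\geq k\geq0$.

\begin{theorem}\label{T1}
Let $n\geq 2k+1$.\\
(1) If $k\neq1$ and $\rho(G)\geq\rho(Q_n^k)$, then $G$ is traceable or $G=Q_n^k$.\\
(2) If $k=1$ and $\rho(G)\geq\rho(R_n^1)$, then $G$ is traceable, or $G=R_n^1$, or $n=3$ and $G=Q_3^1$.
\end{theorem}

\begin{theorem}\label{T2}
If $n\geq2k+1$ and $q(G)\geq q(Q_n^k)$, then $G$ is traceable or $G=Q_n^k$.
\end{theorem}

\begin{theorem}\label{T3}
Let $n\geq2k$ and $\ell=\max\{k,1\}$. If $\rho(\widehat G)\leq\rho(\widehat{R_n^\ell})=\sqrt{\ell(n-\ell)}$, then $G$ is traceable or $G=R_n^\ell$.
\end{theorem}

\begin{theorem}\label{T4}
If $q(\widehat G)\leq n$, then $G$ is traceable or $G=R_n^s$ with $1\leq s\leq n/2$.
\end{theorem}

\begin{remark}
In \cite{LN17}, Theorems \ref{T1} and \ref{T2} are stated for $n\geq(k+2)^2$. The case $k=0$ of Theorem \ref{T3} is a correction. It is printed there with the hypothesis $\rho(\widehat G)\geq\rho(\widehat{Q_n^0})=\sqrt n$ and the single exception $Q_n^0$. The edgeless graph violates that statement, and $R_n^1$ violates it if the inequality is reversed.
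\end{remark}

In the other four, $G$ is a nearly balanced bipartite graph on $2n-1$ vertices with $\delta(G)\geq k\geq0$.

\begin{theorem}\label{T5}
Let $n\geq2k+1$.\\
(1) If $k\geq1$ and $\rho(G)\geq\rho(S_n^k)$, then $G$ is traceable or $G=S_n^k$.\\
(2) If $k=0$ and $\rho(G)\geq\rho(T_n^0)$, then $G$ is traceable or $G=T_n^0$.
\end{theorem}

\begin{theorem}\label{T6}
Let $n\geq2k+1$ and $\ell=\max\{k,1\}$. If $q(G)\geq q(S_n^\ell)$, then $G$ is traceable or $G=S_n^\ell$.
\end{theorem}

\begin{theorem}\label{T7}
Let $n\geq2k+1$.\\
(1) If $k\geq1$ and $\rho(\widehat G)\leq\rho(\widehat{S_n^k})=\sqrt{k(n-k)}$, then $G$ is traceable or $G\in\mathcal S_n^k$.\\
(2) If $k=0$ and $\rho(\widehat G)\leq\rho(\widehat{T_n^0})=\sqrt{n-1}$, then $G$ is traceable or $G\in\mathcal S_n^1\cup\{T_n^0\}$.
\end{theorem}

\begin{theorem}\label{T8}
If $q(\widehat G)\leq n$, then $G$ is traceable, or $G\in\bigcup_{s=1}^{n-1}\mathcal S_n^s$, or $n=4$ and $G=L$.
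\end{theorem}

Theorems \ref{T5} and \ref{T6} appear in \cite{LN17} with $n\geq(k+1)^2$. The range $n\geq2k+1$ in these two theorems is due to Hu \cite{Hu}.

\section{Spectral inequalities}

Let $\lambda$ stand for $\rho$ or $q$, and put $\theta=0$ or $\theta=1$ accordingly. By the Rayleigh principle, $\lambda(G)$ is the maximum over unit vectors $w$ of
\[
\sum_{xy\in E(G)}\varphi(w_x,w_y),\qquad\text{where }\varphi(a,b)=2ab+\theta(a^2+b^2),
\]
and every maximizer is an eigenvector for $\lambda(G)$. If $G$ is connected, the Perron--Frobenius theorem says that this eigenvector is unique up to scaling and can be taken positive, and that every proper subgraph has smaller $\lambda$. Recall that $\rho(K_{a,b})=\sqrt{ab}$ and $q(K_{a,b})=a+b$.

The first lemma uses the familiar device of moving edges toward the largest entries of an eigenvector; compare Bhattacharya, Friedland and Peled \cite{BFP}.

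\begin{lemma}\label{LeMove}
Let $G$ be bipartite with $|X|=n$ and $|Y|=n-1+\varepsilon$, and let $1-\varepsilon\leq s\leq n-1$. If $Y$ contains $s+\varepsilon$ vertices of degree at most $s$, then $\lambda(G)\leq\lambda(F_s)$, with equality only if $G=F_s$.
\end{lemma}

\begin{proof}
Let $w$ be a nonnegative unit eigenvector for $\lambda(G)$. Place a copy $F$ of $F_s$ on $X\cup Y$, taking for $Y_1$ the given vertices and for $X_1$ a set of $s$ vertices of $X$ with the largest entries. For every $y\in Y$,
\begin{equation}\label{EqMove}
\sum_{x\in N_G(y)}\varphi(w_x,w_y)\leq\sum_{x\in N_F(y)}\varphi(w_x,w_y).
\end{equation}
Summing over $y$ gives $\lambda(G)\leq\lambda(F)$.

Suppose that $\lambda(G)=\lambda(F)=\mu$. Then \eqref{EqMove} is an equality for all $y$, and $w$ is an eigenvector for $\lambda(F)$. As $F$ has just one nontrivial component, $w$ is positive at every non-isolated vertex of $F$. For $x\in X_1$ and $x'\in X_2$ we have
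\[
(\mu-\theta|Y|)w_x=\sum_{y\in Y}w_y>\sum_{y\in Y_2}w_y=(\mu-\theta|Y_2|)w_{x'},
\]
so $w_x>w_{x'}$. Hence equality in \eqref{EqMove} forces $N_G(y)=X_1$ for $y\in Y_1$, and $N_G(y)=X$ for $y\in Y_2$.
\end{proof}

\begin{lemma}\label{LeMono}
If $1-\varepsilon\leq k\leq s\leq n-k-1$, then $\lambda(F_s)<\lambda(F_k)$ unless $F_s=F_k$.
\end{lemma}

\begin{proof}
Put $m=|Y|$, $c=s(n-s-1)$ and $r=s+\varepsilon(n-s)$. The partition $Y_1,X_1,Y_2,X_2$ of $F_s$ is equitable, and its class sizes $n_1,\ldots,n_4$ satisfy $n_2n_3=c$ and $n_1n_4=c+r$. So $\lambda(F_s)$ is the largest eigenvalue of
\[
\begin{pmatrix}0&n_2&0&0\\ n_1&0&n_3&0\\ 0&n_2&0&n_4\\ 0&0&n_3&0\end{pmatrix}
+\theta\operatorname{diag}(n_2,\,n_1+n_3,\,n_2+n_4,\,n_3).
\]
The characteristic polynomial is $f_s(t)$ for $\theta=0$ and $t\,g_s(t)$ for $\theta=1$, where
\begin{align*}
f_s(t)&=t^4-mnt^2+(c+r)(t^2+c),\\
g_s(t)&=t(t-m-n)(t-n+1)+c(2t-m-n)+rt.
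\end{align*}
(For $s=0$ a class is empty, but the largest roots $\sqrt{n(n-1)}$ and $2n-1$ are still the correct values for $Q_n^0=K_{n,n-1}\cup K_1$.)

Assume $F_s\neq F_k$. Then $s>k$, and also $s<n-k-1$ if $\varepsilon=1$. On passing from $k$ to $s$, neither $c$ nor $r$ decreases; moreover, $c$ increases if $\varepsilon=1$, and $r$ increases if $\varepsilon=0$. Therefore $f_s(t)>f_k(t)$ for $t>0$, and $g_s(t)>g_k(t)$ for $t>n$. Since $F_k\supseteq K_{1,n}$, we have $\rho(F_k)>0$ and $q(F_k)>n$. Thus $f_s(t)>0$ for all $t\geq\rho(F_k)$, and $g_s(t)>0$ for all $t\geq q(F_k)$.
\end{proof}

For quasi-complements we need two standard lower bounds.

\begin{lemma}\label{LeAverage}
If a graph $D$ has $e\geq1$ edges, then
\[
\rho(D)\geq\frac1e\sum_{xy\in E(D)}\sqrt{d(x)d(y)}\qquad\text{and}\qquad
q(D)\geq\frac1e\sum_{xy\in E(D)}(d(x)+d(y)).
\]
\end{lemma}

\begin{proof}
The first bound is the Rayleigh quotient of the vector $(\sqrt{d(x)})_x$. If $B$ is the vertex-edge incidence matrix, then $q(D)$ is the largest eigenvalue of $BB^T$, hence of $B^TB$. The second bound is the Rayleigh quotient of the all-ones vector for $B^TB$.
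\end{proof}

\section{Structural lemmas}

In this section $G$ and $H$ are balanced bipartite graphs with sides $X$ and $Y$ of size $n$. Call $H$ \emph{saturated} if it is edge-maximal among the non-Hamiltonian bipartite graphs with these sides. Every non-Hamiltonian $G$ lies in a saturated graph $H$, and $H\neq K_{n,n}$ because $n\geq2$. Write $M(z)$ for the set of neighbors of $z$ in $\widehat H$, so that $|M(z)|=n-d_H(z)$.

We begin with the bipartite form of Ore's argument \cite{O,MM}. Using the non-neighbors of a vertex as a set of small degree is also classical; see Chv\'atal \cite{C}.

\begin{lemma}\label{LeOre}
If $H$ is saturated and $xy\in E(\widehat H)$, then $d_H(x)+d_H(y)\leq n$. Equivalently, for each vertex $z$, all vertices of $M(z)$ have degree at most $|M(z)|$ in $H$.
\end{lemma}

\begin{proof}
As $H+xy$ is Hamiltonian, $H$ has a Hamilton path $x_1y_1\ldots x_ny_n$ with $x_1=x$ and $y_n=y$. Put $I=\{i:xy_i\in E(H)\}$ and $J=\{i:x_iy\in E(H)\}$. An index $i\in I\cap J$ would give the Hamilton cycle $x_1y_1\ldots x_iy_nx_n\ldots y_ix_1$. So $|I|+|J|\leq n$.
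\end{proof}

The next lemma is the key step.

\begin{lemma}\label{LeDegree}
Let $G$ be non-traceable, with $\delta(G)\geq k\geq0$ and $n\geq2k+1$. Then\\
(i) for some $s$ with $k\leq s\leq n-k-1$, one side contains $s+1$ vertices of degree at most $s$; or\\
(ii) $k\geq1$ and $K_{k,k}$ is a component of $G$.
\end{lemma}

\begin{proof}
Suppose that (i) fails. Let $v$ be any vertex of minimum degree, say $v\in Y$, and let $u$ have least degree among the non-neighbors of $v$ in $X$. Since $G$ is not traceable, $G+uv$ is not Hamiltonian. Choose a saturated graph $H\supseteq G+uv$. We claim that for every vertex $z$,
\begin{equation}\label{EqKey}
\text{if $d_H(z)>k$, $a\in N_H(z)$ and $b\in M(z)$, then $d_G(a)>d_G(b)$.}
\end{equation}
Indeed, put $s=|M(z)|=n-d_H(z)$. By Lemma \ref{LeOre}, the $s$ vertices of $M(z)$ have degree at most $s$ in $G$. In particular, $k\leq d_G(b)\leq s\leq n-k-1$. If $d_G(a)\leq d_G(b)$, then the set $M(z)\cup\{a\}$ gives (i).

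Apply \eqref{EqKey} with $z=v$ and $a=u$. The edge $uv$ ensures that $d_H(v)>k$, so the choice of $u$ forces $M(v)=\emptyset$. Thus $v$ is adjacent in $H$ to all of $X$.

Next pick $y\in Y$ with $M(y)\neq\emptyset$. Lemma \ref{LeOre} gives $|M(y)|\geq k$. For $x\in M(y)$, apply \eqref{EqKey} with $z=x$, $a=v$ and $b=y$. As $d_G(v)\leq d_G(y)$, we get $d_H(x)\leq k$. Hence $x$ has degree exactly $k$ in both graphs, and the edge $xv$ belongs to $G$. It follows that $d_G(v)=\delta(G)=k\geq1$, and so $N_G(v)=M(y)$.

Since $v$ was an arbitrary vertex of minimum degree, every neighbor in $G$ of a vertex of degree $k$ has degree $k$. The component of $v$ is therefore $k$-regular. It has at most $k$ vertices on each side, because (i) fails for $s=k$. So it is $K_{k,k}$.
\end{proof}

The last two lemmas are used only for quasi-complements. The first follows the argument used for complements in \cite{LN16,LWL}.

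\begin{lemma}\label{LeComponent}
Let $H\supseteq G$ be saturated, and suppose that\\
(a) $q(\widehat G)\leq n$; or\\
(b) $\delta(G)\geq\ell\geq1$ and $\rho(\widehat G)\leq\sqrt{\ell(n-\ell)}$.\\
Then each nontrivial component $D$ of $\widehat H$ is a component of $\widehat G$, and $d_D(x)+d_D(y)=n$ for all $xy\in E(D)$. In case (b), these two degrees are $\ell$ and $n-\ell$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be the degrees in $D$ of the ends of an edge of $D$. By Lemma \ref{LeOre}, $\alpha+\beta\geq n$. In case (b) we also have $\alpha,\beta\leq n-\ell$. Hence $\alpha\geq\ell$ and $\alpha\beta\geq\alpha(n-\alpha)\geq\ell(n-\ell)$, with equality throughout only if $\{\alpha,\beta\}=\{\ell,n-\ell\}$. Lemma \ref{LeAverage} now gives $\lambda(D)\geq\lambda(\widehat G)$, where $\lambda=q$ in case (a) and $\lambda=\rho$ in case (b). Since $D\subseteq\widehat G$, equality holds on every edge, and $D$ is not a proper subgraph of a component of $\widehat G$.
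\end{proof}

The second is needed only for Theorems \ref{T7} and \ref{T8}. It is a special case of a characterization by Ferrara, Jacobson and Powell \cite{FJP}, and we include a proof.

\begin{lemma}\label{LeTight}
Let $H$ be saturated, with $d_H(x)+d_H(y)=n$ for all $xy\in E(\widehat H)$. Then $\widehat H$ has a component $K_{a,n-a}$ with $1\leq a\leq n-1$, or $n=4$ and $H=L^+$.
\end{lemma}

\begin{proof}
Fix $xy\in E(\widehat H)$ with $x\in X$, and use the notation of the proof of Lemma \ref{LeOre}. Now $I$ and $J$ partition $\{1,\ldots,n\}$, with $1\in I$ and $n\in J$. Put $a=|I|$ and $b=|J|$.

Suppose first that $I=\{1,\ldots,a\}$. For $i\leq a<j$, the Hamilton path $x_i\ldots x_1y_i\ldots x_jy_n\ldots y_j$ shows that $x_iy_j\notin E(H)$. These pairs form a $K_{a,n-a}$ in $\widehat H$. It is a component, because the ends of each edge of $\widehat H$ have degree sum $n$ in $\widehat H$ as well.

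Otherwise, $j\in J$ and $j+1\in I$ for some $j$, and so $a,b\geq2$. The cycle $C=x_1\ldots x_jy_n\ldots y_{j+1}x_1$ misses only the adjacent vertices $x'=x_{j+1}$ and $y'=y_j$. As $x'y,xy'\notin E(H)$, we have $d_H(x')=a$ and $d_H(y')=b$. Let $U$ and $W$ be the sets of neighbors of $x'$ and $y'$ on $C$, of sizes $a-1$ and $b-1$. Denote successors and predecessors on $C$ by $+$ and $-$. If $u\in U$ and $w\in W$, then $u,w$ are not consecutive on $C$ and $u^+w^+,u^-w^-\notin E(H)$, since otherwise the path $ux'y'w$ extends to a Hamilton cycle.

In particular, $U^+$ and $U^-$ lie in the set $(X\cap V(C))\setminus W$ of size $a$. If $a\geq3$, they share a vertex $z$, which has no neighbor in $\{y'\}\cup W^+\cup W^-$. We have $W^+\neq W^-$, as $W$ is a nonempty proper subset of $X\cap V(C)$. Hence $d_H(z)\leq n-b-1$, contrary to $d_H(z)+d_H(y')=n$.

So $a=2$, and likewise $b=2$. Then $C$ is a $6$-cycle, and $U=\{u\}$, $W=\{w\}$ with $u,w$ opposite on $C$. Its other four vertices lie in $M(x')\cup M(y')$ and thus have degree $2$. Finally, $uw\in E(H)$ because $d_H(u)+d_H(w)>4$. Thus $H=L^+$.
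\end{proof}

\section{Proofs}

In each proof we assume that $G$ is not traceable.

\bigskip\noindent\textbf{Proof of Theorems \ref{T1} and \ref{T2}.}
Apply Lemma \ref{LeDegree}. In case (i), Lemmas \ref{LeMove} and \ref{LeMono} give
\[
\lambda(G)\leq\lambda(Q_n^s)\leq\lambda(Q_n^k),
\]
with equality throughout only if $G=Q_n^k$. In case (ii), we have $k\geq1$ and $\lambda(G)\leq\lambda(K_{n-k,n-k})=\lambda(R_n^k)$, with equality only if $G=R_n^k$.

It remains to compare $Q_n^k$ with $R_n^k$ for $k\geq1$. The graph $Q_n^k$ is connected and properly contains $K_{n,n-k-1}$. Hence
\[
q(Q_n^k)>2n-k-1\geq2(n-k)=q(R_n^k).
\]
If $k\geq2$, then $n(k-1)\geq(2k+1)(k-1)\geq k^2$, and so
\[
\rho(Q_n^k)^2>n(n-k-1)\geq(n-k)^2=\rho(R_n^k)^2.
\]
If $k=1$, then $f_1(t)=t^4-((n-1)^2+1)t^2+2(n-1)(n-2)$ is increasing for $t\geq n-1$, and $f_1(n-1)=(n-1)(n-3)$. Thus $\rho(Q_n^1)\leq n-1=\rho(R_n^1)$, with equality only for $n=3$.
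{\hfill$\Box$}

\bigskip\noindent\textbf{Proof of Theorems \ref{T3} and \ref{T4}.}
An isolated vertex of $G$ gives $\rho(\widehat G)\geq\sqrt n$. So in Theorem \ref{T3} we have $\delta(G)\geq\ell$ even if $k=0$, and in both theorems $G$ satisfies (a) or (b) of Lemma \ref{LeComponent}.

For any edge $e$ of $\widehat G$, apply that lemma to a saturated graph containing $G+e$. We obtain a nontrivial component of $\widehat G$ that does not contain $e$ and in which the ends of every edge have degree sum $n$. Repeating this with $e$ in the component just found, we obtain a second such component. Each has at least $n$ vertices. Hence each has exactly $n$, and is complete bipartite. Therefore $\widehat G=K_{s,n-s}\cup K_{n-s,s}$ with $1\leq s\leq n/2$, and $G=R_n^s$. In case (b), $s=\ell$.
{\hfill$\Box$}

\bigskip
Now let $|X|=n$ and $|Y|=n-1$. As in \cite{LN17}, form $G'$ from $G$ by adding a vertex $y^*$ adjacent to all of $X$. Then $G'$ is balanced and not Hamiltonian. Fix a saturated graph $H\supseteq G'$, and put $\ell=\max\{k,1\}$.

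\bigskip\noindent\textbf{Proof of Theorems \ref{T5} and \ref{T6}.}
Choose $x\in X$ with $s=|M(x)|\geq1$. By Lemma \ref{LeOre}, $M(x)$ consists of $s$ vertices of $Y$ of degree at most $s$. As $d_H(x)\geq k+1$, we have $\ell\leq s\leq n-k-1$. By Lemma \ref{LeMove}, $\lambda(G)\leq\lambda(S_n^s)$, with equality only if $G=S_n^s$. For $k\geq1$, Lemma \ref{LeMono} completes the proof.

For $k=0$, Lemma \ref{LeMono} shows that $\lambda(S_n^s)<\lambda(S_n^1)$ when $1<s<n-1$. So only $S_n^1$ and $S_n^{n-1}=T_n^0$ have to be compared. They coincide if $n=2$. If $n\geq3$, then
\[
\rho(S_n^1)<\rho(Q_n^1)\leq n-1=\rho(T_n^0),\qquad q(S_n^1)>q(K_{n,n-2})=2n-2=q(T_n^0),
\]
as required.
{\hfill$\Box$}

\bigskip\noindent\textbf{Proof of Theorems \ref{T7} and \ref{T8}.}
The graph $\widehat{G'}$ is $\widehat G$ together with the isolated vertex $y^*$. In Theorem \ref{T7} we have $\delta(G')\geq\ell$; for $k=0$ this is because $\rho(\widehat{G'})<\sqrt n$. So Lemma \ref{LeComponent} applies to $G'$ in both theorems, and then Lemma \ref{LeTight} applies to $H$.

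Suppose that $H=L^+$. Then $\widehat H$ consists of a $6$-cycle, which is a component of $\widehat{G'}$, and two further vertices, one of them $y^*$. Hence $G'=H$ and $G=L$. In Theorem \ref{T7} this would require $k=2$ and $n=4$, contrary to $n\geq2k+1$.

Otherwise $G\in\mathcal S_n^s$ for some $s$, which proves Theorem \ref{T8}. In Theorem \ref{T7} we also know that $s\in\{\ell,n-\ell\}$. For $k=0$ we are done, since $\mathcal S_n^{n-1}=\{T_n^0\}$. For $k\geq1$, every graph in $\mathcal S_n^{n-k}$ has a vertex of degree $k-1$, so $s=k$.
{\hfill$\Box$}

\section{Concluding remarks}

The range $n\geq2k+1$ in Theorems \ref{T1} and \ref{T2} is the whole range in which $\delta(Q_n^k)\geq k$. If $n\leq2k$, then a balanced graph $G$ with $\delta(G)\geq k$ has $q(\widehat G)\leq2\Delta(\widehat G)\leq2(n-k)\leq n$. By Theorem \ref{T4} it is traceable, unless $n=2k$ and $G=R_n^k$. So the balanced case of Problem \ref{Prob} is settled for all $n$ and $k$.

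Avoiding the stability theorem also avoids a gap at $k=1$. Lemma 5 of \cite{LN17} asserts that a non-traceable balanced bipartite graph with $n\geq5$, no isolated vertex and more than $n(n-3)+9$ edges is a subgraph of $Q_n^1$ or $R_n^1$. Attach two pendant vertices to distinct vertices of the larger side of $K_{n,n-2}$. The resulting balanced graph is not traceable, since both pendant vertices lie on the same side. It is connected and has $n(n-2)+2$ edges, as many as $Q_n^1$, but it is not $Q_n^1$. For $n\geq9$ it is thus a further exception to that lemma, and also to Theorems 6.1 and 6.2 of \cite{LN17}. As the proof above shows, Theorems \ref{T1} and \ref{T2} remain true.

\end{document}
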